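\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\Ag}{\mathcal{A}^{\mathrm{gen}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Do}{\mathcal{D}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}[1]{\mathcal{F}^{#1}}
\newcommand{\FN}[1]{\mathcal{F}^{#1}_{\mathcal{N}}}
\newcommand{\Ho}{\mathrm{H}}
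\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Local cocycles over commutative rings]
{Local cocycles and central extensions for Krichever--Novikov type
algebras over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlichenmaier classified the local 2-cocycles of the function algebra, the
vector field algebra and the algebra of first order differential operators of
a marked compact Riemann surface. We give the classification for smooth curves
over every commutative ring $k$, with no prime excluded. The three scalars of
the complex case are replaced by functions which are constant to first, second
and third order. At the prime $2$ further classes appear, and we determine
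them. The complex statement remains true exactly for the torsion-free
$\Z[1/2]$-algebras. The same proof classifies all cocycles, local or not. As
applications, the algebra of differential operators of arbitrary degree has a
unique local class up to scalars over every ring, and the classification is
extended to singular curves in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact Riemann surface with a finite set $A$ of marked points,
divided into in-points $I$ and out-points $O$. The meromorphic functions and
vector fields with poles only in $A$ form algebras $\A$ and $\La$. Their
semidirect sum $\Do$ is the Lie algebra of differential operators of degree
$\le1$. For the sphere with two points one gets the Laurent polynomials and the
Witt algebra. The general algebras are due to Krichever and Novikov \cite{KN}
for two points, and to Schlichenmaier for more points (see \cite{Sbook}). The
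splitting $A=I\cup O$ gives them an almost-grading, and a central extension
inherits it if the defining cocycle is local. The main theorem of \cite{Sloc}
states that
\begin{equation}\label{E:old}
\dim\Ho^2_{loc,*}(\A,\C)=\dim\Ho^2_{loc}(\La,\C)=1,\qquad
\dim\Ho^2_{loc}(\Do,\C)=3,
\end{equation}
with generators given by integration over a cycle separating $I$ from $O$. The
star refers to cocycles which are multiplicative or $\La$-invariant.

These algebras exist for a smooth curve over any commutative ring $k$. This
covers families of curves, integral forms and reductions modulo primes. The
proof in \cite{Sloc} does not carry over, because it divides by arbitrary
integers and uses the asymptotics of theta functions. In this article we solve
the classification problem for every $k$.

Let $\A^{[r]}$ be the ring of functions whose divided (Hasse) derivatives of
orders $1,\dots,r$ vanish. We prove
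\begin{equation}\label{E:new}
\begin{gathered}
\Ho^2_{loc,*}(\A,k)\cong\A^{[2]},\qquad
\Ho^2_{loc}(\Do,k)\cong\A^{[2]}\oplus\A^{[1]}\oplus\Ho^2_{loc}(\La,k),\\
\Ho^2_{loc}(\La,k)\cong\A^{[3]}\quad\text{if $2$ is invertible in $k$.}
\end{gathered}
\end{equation}
For arbitrary $k$, the module $\Ho^2_{loc}(\La,k)$ has a filtration with three
quotients (Theorem~\ref{T:vector}). One is $\A^{[3]}$. The second is spanned by
the squares of differentials modulo $2$. The third comes from the
abelianization of $\La$, and is nonzero exactly when $2$ is a zero divisor.

For $k=\C$ this gives \eqref{E:old}. It also determines the exact range of that
theorem: the three separating classes generate $\Ho^2_{loc}(\Do,k)$ if and only
if $k$ is a torsion-free $\Z[1/2]$-algebra. For every other ring this module is
not finitely generated (Corollary~\ref{C:range}).

The hypothesis on the cocycle can be weakened too. We need no uniform bound on
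its support, only that each row of its matrix is finite. If $2$ is not a zero
divisor, this already forces a cocycle of $\La$ or $\Do$ to be local. With other
coefficients the same theorems classify the cocycles bounded from above, and
also all cocycles.

The article is organized as follows. Section~\ref{S:alg} describes the algebras
over $k$, and Section~\ref{S:coc} constructs the cocycles. The results are stated
in Section~\ref{S:res} and proved in Section~\ref{S:proofs}. The main step shows
that on commutators every cocycle of $\La$ is given by a differential operator
of order $\le3$. Section~\ref{S:all} shows that uniqueness returns, over every
ring, for differential operators of arbitrary degree. Section~\ref{S:sing}
treats reduced curves with arbitrary singularities over an algebraically closed
field of characteristic zero. Singular curves over general rings are not
treated.

We now describe the closest earlier work. The classical case of
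\eqref{E:old} for $\Do$ is in \cite{ADKP}. Later accounts of the local
classification \cite{Sbook,SN} remain in characteristic zero, and \cite{SN}
also finds all cocycles in genus zero. Skryabin \cite{Sk} determined the
universal central extension, and the first cohomology in modules of tensor type,
for a wide class of Lie algebras of derivations of rings in which $2$ is
invertible. For such rings, the case of Theorem~\ref{T:vector} without locality
condition is his, and Proposition~\ref{P:normal} overlaps with his work. Our
proofs do not use it. In characteristic zero the whole cohomology of $\La$ was
computed by Hennion and Kapranov \cite{HK}. The modular Virasoro cocycle goes
back to Block \cite{Bl}, and multiplicative cocycles are the cyclic cocycles of
Kassel and Loday \cite{KL}. For related group extensions of the formal punctured
disc over rings see Osipov \cite{Os}. The idea of first showing that a cocycle is
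supported on the diagonal comes from Gelfand--Fuks theory \cite{Fu,JW}.

\section{The multi-point algebras over a commutative ring}\label{S:alg}

\subsection{The curve and the algebras}
Let $k\ne0$ be a commutative ring, and let $M$ be a smooth proper curve over $k$
with geometrically connected fibres. Let $I=(P_1,\dots,P_K)$ and
$O=(Q_1,\dots,Q_{N-K})$ be pairwise disjoint sections, $1\le K<N$. As in
\cite{Sloc}, the data include a formal coordinate at each $P_i$. Such coordinates
always exist Zariski locally on $k$. The schemes $Y=M\setminus O$ and
$X=Y\setminus I$ are affine.

Let $\K$ be the relative canonical bundle, and put
\[
\F\la=\Ho^0(X,\K^\la),\qquad \A=\F0,\qquad \La=\F{-1},\qquad
\Do=\A\rtimes\La .
\]
The Lie derivative is written $e\cdot u$. Laurent expansion along $I$ maps $\A$
to $\Ah\cong k((z))^K$. The image is dense because $Y$ is affine. Expansion at
$P_1$ alone is already injective, since a line bundle of negative fibre degree
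has no sections. The same holds for $\F\la$, and after any base change.
Integration over a separating cycle is replaced by
\[
\oint\omega:=\sum_i\res_{P_i}\omega=-\sum_j\res_{Q_j}\omega,
\qquad\omega\in\F1 .
\]
We use the residue theorem and Serre duality for $M/k$ freely \cite{Co}.

\subsection{Filtrations and duality}
Fix weights $w_j>0$. For $n\in\Z$, let $F_n^+$ consist of the sections of order
$\ge n$ along every $P_i$. Let $F_n^-$ consist of those of order $\ge w_jn$ along
every $Q_j$. This applies to the sections on $X$ of any vector bundle on $M$.

Put $\Ag=\Hom_k(\F1,k)$. By means of $\oint$ we have $\A\subset\Ah\subset\Ag$.
Throughout, $\N$ denotes one of these three $\A$-modules, and
\[
\FN\la:=\N\otimes_\A\F\la\ \subset\ \Hom_k(\F{1-\la},k).
\]
The evaluation is written $\pair\nu u$. The algebra $\La$ acts on $\FN\la$ by
$\pair{e\cdot\nu}u=-\pair\nu{e\cdot u}$, and
\begin{equation}\label{E:first}
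(ue)\cdot\nu-u\,(e\cdot\nu)=\la\,e(u)\,\nu,\qquad u\in\A .
\end{equation}

\begin{lemma}\label{L:dual}
A linear form on $\F{1-\la}$ vanishes on some $F_n^+$ if and only if it lies in
$\Ah\otimes_\A\F\la$. It vanishes on some $F_n^++F_n^-$ if and only if it lies in
$\F\la$. The analogous statements hold for every vector bundle.
\end{lemma}
\begin{proof}
The first claim follows from density and the self-duality of $k((z))$. For the
second, the affine cover $M=(M\setminus O)\cup(M\setminus I)$ identifies
$\F{1-\la}/(F_n^++F_n^-)$ with $\Ho^1(M,\K^{1-\la}(-D_n))$. Here
$D_n=nI+\sum\lceil w_jn\rceil Q_j$. For large $n$, Serre duality identifies the
dual of this module with $\Ho^0(M,\K^\la(D_n))$.
\end{proof}

\subsection{Charts}
A \emph{chart} is a pair $(s,z)$ of regular functions on $Y$ such that $s$ is
invertible along $I$, $z$ is a formal coordinate at every $P_i$, and $dz$
generates $\K$ where $s$ is invertible. Then $R=\A_s$ is \'etale over $k[z]$ and
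is contained in $\Ah$. The element $s$ is a non-zero-divisor in $\A$ and in
$\A/2\A$. In a chart we trivialize all $\F\la$ by powers of $dz$.

\begin{lemma}\label{L:cover}
Finitely many charts $(s_\alpha,z_\alpha)$ cover $X$. Moreover, there are
$\xi_\alpha\in\La$ with $\sum\xi_\alpha(z_\alpha)=1$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal of $I$ in $Y$. Choose a function $z_0$ on $Y$ which
is a coordinate along $I$, and a vector field $\xi_0$ on $Y$ with
$\xi_0(z_0)\equiv1$ modulo $\mathcal I$. Let $\eta$ be a vector field on $Y$
vanishing along $I$, and let $y\in\mathcal I^2$. For $\xi=\xi_0+\eta$ and
$z=z_0+y$, the pair $(\xi(z),z)$ is a chart. The ideal of $\A$ generated by all
these $\xi(z)$ contains all $\eta(y)$. Hence it contains
$y\,\eta(u)=\eta(uy)-u\,\eta(y)$ for every function $u$ on $Y$. These elements
generate the unit ideal.
\end{proof}

The Hasse derivatives $\p_nz^m=\binom mn z^{m-n}$ act on $R$ and on $\Ah$. They
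satisfy $\p_i\p_j=\binom{i+j}i\p_{i+j}$ and
$\p_n(uv)=\sum\p_iu\,\p_{n-i}v$. We write $\p=\p_1$ and $u'=\p u$.

We say that a statement holds for \emph{small} $u\in R$ if there is an $n$ such
that it holds for all $u\in s^n\A$. For $\nu\in\N_s$, the value
$\pair\nu u:=\pair\nu{u\,dz}$ is defined for small $u$. We have $\nu=0$ if and
only if it vanishes for small $u$. Derivatives of sufficiently small elements
are as small as we wish. Hence
\[
\pair{\p_n\nu}u=(-1)^n\pair\nu{\p_nu}
\]
defines operators $\p_n$ on $\N_s$. They obey the same rules, and for $\N=\A,\Ah$
they are the usual ones. The Lie derivative is $e\cdot\nu=e\nu'+\la e'\nu$. We put
\[
\N^{[r]}:=\{a\in\N\mid \p_1a=\dots=\p_ra=0\text{ in every chart}\}.
\]

Differential operators are meant in the sense of Grothendieck
\cite[16.8, 16.11]{EGA}. They extend uniquely to localizations, and in a chart
they are finite sums $\sum c_i\p_i$. The same holds for operators in several
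arguments. Such an operator is zero if it vanishes on powers of $z$.

\begin{lemma}\label{L:cont}
Let $P_j\colon R^m\to\N_s$ be finitely many polydifferential operators, and let
$u_{j1},\dots,u_{jm}\in R$. If $\sum_jP_j(s^nu_{j1},\dots,s^nu_{jm})=0$ for large
$n$, then this holds for $n=0$. In particular, a polydifferential identity for
global sections holds on $R$.
\end{lemma}
\begin{proof}
The expression $s^{-n}\p_i(s^nu)$ is an $R$-linear combination of the
$\binom nl$ with $l\le i$. So $s^{-mn}$ times the sum is a function of $n\in\Z$
killed by an iterated difference operator. If such a function vanishes for large
$n$, it vanishes identically.
\end{proof}

\begin{lemma}\label{L:altglobal}
Let $E=\A$ or $\La$, and let $T\colon E\to\Hom_k(E,k)$ be a differential
operator. If $\pair{Te}e=0$ for small $e$ in each chart of a finite cover, then
$\pair{Te}e=0$ for all $e$.
\end{lemma}
\begin{proof}
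Consider the form $\pair{Te}f+\pair{Tf}e$ on $E\otimes_kE$. It is killed by a
power of the ideal of the diagonal, and by powers of the elements
$s_\alpha\otimes s_\alpha$. Together these generate the unit ideal of
$\A\otimes_k\A$, so the form is zero. Thus $\pair{Te}e$ is additive in $e$.
Finally, $E=\sum s_\alpha^nE$ for every $n$.
\end{proof}

\subsection{The commutator subalgebra}
Since $\La$ has rank one, for $u\in\A$ we have
\begin{equation}\label{E:rankone}
[e,uf]-[ue,f]=2\,e(u)f,\qquad [ue,uf]=u^2[e,f].
\end{equation}
In a chart we also have $[f,zf]=f^2$.

Let $\B\subset\A/2\A$ be the $k$-span of the squares. The ring $\A/2\A$ is finite
over $\B$. Because $R$ is \'etale over $k[z]$,
\begin{equation}\label{E:frob}
R/2R=\B_{s^2}\oplus z\B_{s^2}.
\end{equation}
The class of $e'$ modulo $2$ does not depend on the coordinate, since
$w''=2\p_2w$ for any other coordinate $w$. We denote it by $\dv e$.

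\begin{lemma}\label{L:div}
The map $\dv$ induces an isomorphism $\La/[\La,\La]\cong\B$. In a chart it
induces $\La_s/[\La_s,\La_s]\cong\B_{s^2}$.
\end{lemma}
\begin{proof}
By \eqref{E:rankone} and Lemma~\ref{L:cover}, we have $2\La\subset[\La,\La]$ and
$[\La,\La]/2\La$ is a $\B$-module. The map $\dv$ is $\B$-linear on $\La/2\La$. It
kills commutators, because $[e,f]'=ef''-fe''$. The $s_\alpha^2$ generate the unit
ideal of $\B$, so it suffices to work in a chart. There \eqref{E:frob} shows that
the image is $\B_{s^2}$ and that the kernel is spanned by the squares
$f^2=[f,zf]$.
\end{proof}

\section{Cocycles and central extensions}\label{S:coc}

A cocycle of a Lie algebra $\G$ over $k$ is an \emph{alternating} bilinear form
with $\g([u,v],w)+\g([v,w],u)+\g([w,u],v)=0$. Modulo the coboundaries
$\phi([u,v])$, cocycles classify the central extensions by $k$ which split as
$k$-modules. Writing $\g(u,v)=\pair{Tu}v$, the cocycle identity says that $T$ is
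a derivation into the dual module: $T[u,v]=u\cdot Tv-v\cdot Tu$.

\begin{definition}
Let $\G$ be $\A$, $\La$ or $\Do$. A cocycle $\g$ is \emph{bounded from above} if
$\g(F_n^+,F_m^+)=0$ whenever $n+m$ exceeds some constant. It is \emph{local} if
this also holds for $F^-$. It has \emph{coefficients in $\N$} if every
$\g(u,\cdot)$ lies in $\FN1$, $\FN2$ or $\FN1\oplus\FN2$, respectively. The
classes having a local representative form the submodule
$\Ho^2_{loc}(\G,k)$ of $\Ho^2(\G,k)$. Those having a representative with
coefficients in $\N$ form $\Ho^2_\N(\G,k)$.
\end{definition}

Over $\C$, the basis elements of degree $n$ in \cite{Sloc} have order $n+O(1)$ at
$P_i$. At $Q_j$ they have order $-w_jn+O(1)$ for certain weights. By duality of
the bases, $F_n^+$ and $F_n^-$ agree up to bounded shifts with the spans of the
degrees $\ge n$ and $\le-n$. So our definition is that of \cite{Sloc}.

By Lemma~\ref{L:dual}, local cocycles have coefficients in $\A$, and cocycles
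bounded from above have coefficients in $\Ah$. Over $\C$, having coefficients in
$\A$ means only that each row of the matrix of $\g$ is finite. Every cocycle has
coefficients in $\Ag$.

\subsection{Cocycles of the function algebra}
A cocycle of the abelian Lie algebra $\A$ is \emph{multiplicative} if
$\g(fh,u)+\g(hu,f)+\g(uf,h)=0$. It is \emph{$\La$-invariant} if
$\g(e(f),h)+\g(f,e(h))=0$. For $a\in\N$ put
\[
\g^{(f)}_a(f,h):=\pair a{h\,df}.
\]

To decide when such forms are alternating, we work in a chart. Call
$\rho\in\N_s$ a \emph{$2$-constant} if $2\rho=0$ and $\rho'=0$. If $b'=0$, then
$\p_2b$ is a $2$-constant. The Leibniz rule gives
\begin{align}
\p_2(ze^2)&=ee'+(zee')',\label{E:id2}\\
\p_4(ze^2)&=e\,\p_3e+\p_3(e^2)+\p_2(ze\,\p_2e)-(e\,\p_2e+ze\,\p_3e)'.
\label{E:id4}
\end{align}
In particular, for small $e$,
\begin{equation}\label{E:bee}
\pair b{ee'}=\pair{\p_2b}{ze^2}\qquad\text{if }b'=0 .
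\end{equation}

\begin{lemma}\label{L:test}
Let $\rho$ be a $2$-constant.

\noindent(a) If $\pair\rho{ze^2}=0$ for small $e$, then $\rho=0$.

\noindent(b) If $\pair\rho{ze^4}=0$ for small $e$, then $\p_2\rho=0$.
\end{lemma}
\begin{proof}
Since $e^2\equiv(ze^2)'$ modulo $2$, the form $\rho$ kills squares of small
elements. By \eqref{E:frob} and finiteness over $\B$, every sufficiently small
element has the form $e=b+zc+2v$. Here $v$ is small, and $b,c$ are $k$-linear
combinations of squares of small elements. This proves (a).

For (b), note that $ee'\equiv bc+zc^2$ modulo $2$. Hence
$\pair{\p_2\rho}{ze^2}=\pair\rho{ee'}=0$, and (a) applies.
\end{proof}

\subsection{Mixing cocycles}
The cocycle identity for $\Do$ splits according to the number of arguments in
$\A$. So, as in \cite{Sloc}, every cocycle is uniquely the sum of an
$\La$-invariant cocycle of $\A$, a cocycle of $\La$, and a \emph{mixing cocycle}.
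The last has the form $\g(e,f)=\pair{Te}f$, with $T$ a derivation from $\La$ to
$\Hom_k(\A,k)$. Coboundaries, locality and coefficients all respect this
decomposition. Thus we must study derivations $\La\to\FN\la$ for $\la=1$ and
$\la=2$.

\begin{lemma}\label{L:der}
Let $\la\in\{1,2\}$, and let $T=\sum_{i\le3}c_i\p_i$ have coefficients in $\N_s$.
The following are equivalent.

\noindent(i) $T$ is a derivation of $\La_s$ into forms of weight $\la$.

\noindent(ii) The derivation identity holds for the pairs $(z^i,z^j)$ with
$0\le i\le1$ and $0\le j\le3$.

\noindent(iii) $T$ has the form
\begin{equation}\label{E:normal}
T=a\,\p_{\la+1}+W\p+V,\qquad a'=0,\quad W'=\la V .
\end{equation}
\end{lemma}
\begin{proof}
Put $\delta(e,f)=e\cdot Tf-f\cdot Te-T[e,f]$. Then
\begin{align*}
\delta(1,f)&=(c_1'-\la c_0)f'+c_2'\,\p_2f+c_3'\,\p_3f,\\
\delta(z,f)&=z\,\delta(1,f)+(\la c_0-c_1')f+(\la-1)c_2\,\p_2f+(\la-2)c_3\,\p_3f .
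\end{align*}
Hence (ii) implies (iii).

For $T=W\p+V$ one finds $\delta(e,f)=(W'-\la V)[e,f]$. The operators
$e\mapsto e''$ and $e\mapsto e'''$ are derivations into weights $1$ and $2$,
respectively. So $\p_{\la+1}$ is a derivation on $\Z[z]$, hence on $R$.
Multiplication by $a$ with $a'=0$ preserves this property. Thus (iii) implies
(i), and (i) clearly implies (ii).
\end{proof}

Under a change of coordinate $z\mapsto w$, the operator
$\p_{\la+1}\colon\La\to\F\la$ changes by $e\mapsto e\cdot\Gamma$, where
\[
\Gamma=\frac{\p_2w}{w'}\,dz\quad(\la=1),\qquad
\Gamma=\Bigl(\frac{\p_3w}{w'}-\Bigl(\frac{\p_2w}{w'}\Bigr)^2\Bigr)dz^2
\quad(\la=2).
\]
These expressions are $w''/2w'$ and one sixth of the Schwarzian derivative. The
transformation rules and the \v Cech cocycle relations for $\Gamma$ are classical
over $\Q$. They are identities with integer coefficients in Hasse derivatives and
inverses of first derivatives, so they hold over $k$. As $X$ is affine, there are
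global derivations
\[
T^{(\la)}\colon\La\to\F\la,\qquad
T^{(\la)}e=\p_{\la+1}e+e\cdot\Gamma_\alpha\quad\text{in the chart }\alpha .
\]
They play the role of the affine and projective connections, and we fix them.
For $a\in\N^{[1]}$ we obtain the mixing cocycle
\[
\g^{(m)}_a(e,f):=\pair{a\,T^{(1)}e}f .
\]

\subsection{Cocycles of the vector field algebra}
\begin{definition}
A \emph{Virasoro operator} is a differential operator $T\colon\La\to\FN2$ which in
every chart has the form $a\p_3+W\p+V$ with
\begin{equation}\label{E:vir}
a'=\p_2a=\p_3a=0,\qquad W'=2V,\qquad V'=\p_2W+\p_4a .
\end{equation}
Its leading coefficient $a$ is a global element of $\N^{[3]}$. We put
$\g_T(e,f)=\pair{Te}f$.
\end{definition}

\begin{lemma}\label{L:alt}
In a chart, let $T$ be as in \eqref{E:normal} with $\la=2$.

\noindent(a) If $\p_2a=\p_3a=0$, then $\rho=\p_4a+\p_2W-V'$ is a $2$-constant, and
$\pair{Te}e=\pair\rho{ze^2}$ for small $e$.

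\noindent(b) We have $\pair{Te}e=0$ for small $e$ if and only if \eqref{E:vir}
holds.

\noindent(c) Suppose that $2\pair{Te}e=0$ and $\pair{T(e^2)}{e^2}=0$ for small
$e$. Then $T$ agrees on $[\La_s,\La_s]$ with an operator satisfying
\eqref{E:vir}.
\end{lemma}
\begin{proof}
(a) We have $4\p_4a=\p_3a'=0$ and $6\p_4a=\p_2\p_2a=0$. So $\p_4a$ is a
$2$-constant. Since $W'=2V$, so is $\p_2W-V'$. Formula \eqref{E:id4} gives
$\pair a{e\,\p_3e}=\pair{\p_4a}{ze^2}$. Formula \eqref{E:id2} gives
\[
\pair W{ee'}=\pair{\p_2W}{ze^2}+\pair V{z(e^2)'}
=\pair{\p_2W-V'}{ze^2}-\pair V{e^2}.
\]
Adding these proves (a).

(b) Integration by parts gives
\begin{equation}\label{E:sym}
\pair{Te}f+\pair{Tf}e=-\pair{(\p_2a)e'+(\p_3a)e}f .
\end{equation}
So an alternating $T$ has $\p_2a=\p_3a=0$. Now use (a) and
Lemma~\ref{L:test}(a).

(c) Twice the form \eqref{E:sym} vanishes, so $2\p_3a=0$. Also
$3\p_3a=\p_2a'=0$, hence $\p_3a=0$. Taking $f=e$ in \eqref{E:sym}, and using
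\eqref{E:bee} and Lemma~\ref{L:test}(a), we get $\p_2\p_2a=0$.

Let $b$ be any $2$-constant with $\p_2b=0$. Then $c=z^2b$ is a $2$-constant with
$\p_2c=b$ and $\p_3c=0$. The operators $c\p$ and $c\p_3$ vanish on
$[\La_s,\La_s]$, since there $u'\in2R$ and $3\p_3u=\p_2u'$.

We first replace $a$ by $a+z^2\p_2a$, which achieves $\p_2a=\p_3a=0$. As $e^2$ is
a commutator, we still have $\pair{T(e^2)}{e^2}=0$. By (a) and
Lemma~\ref{L:test}(b), the new operator has $\p_2\rho=0$. Replacing $W$ by
$W+z^2\rho$ achieves \eqref{E:vir}.
\end{proof}

By Lemmas~\ref{L:der} and~\ref{L:alt}(b), condition \eqref{E:vir} does not depend
on the coordinate. Together with Lemma~\ref{L:altglobal}, they show that the
Virasoro operators are exactly the operators of order $\le3$ for which $\g_T$ is
a cocycle. Examples are $T^{(2)}$ and $e\mapsto e\cdot\phi$ with $\phi\in\FN2$. The
latter has $W=2\phi$ and $V=\phi'$, and it gives a coboundary.

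We call $\g^{(f)}_1$, $\g^{(m)}_1$ and $\g_{T^{(2)}}$ the \emph{separating
cocycles}. Over $\C$ their classes are those of $-\g_S^{(f)}$,
$\frac12\g_S^{(m)}$ and $2\g_S^{(v)}$ in the notation of \cite{Sloc}.

\section{Classification results for local cocycles}\label{S:res}

In this section $k$ is an arbitrary commutative ring, and $\N$ is any of $\A$,
$\Ah$, $\Ag$.

\begin{theorem}\label{T:function}
For a cocycle $\g$ of $\A$ with coefficients in $\N$, the following are
equivalent: $\g$ is multiplicative; $\g$ is $\La$-invariant; $\g=\g_a^{(f)}$ with
$a\in\N^{[2]}$. Every $a\in\N^{[2]}$ occurs, and $a$ is determined by $\g$.
\end{theorem}

\begin{theorem}\label{T:mix}
The mixing cocycles with coefficients in $\N$ are exactly the forms
\[
\g(e,f)=\g_a^{(m)}(e,f)+\pair{e\cdot\phi}f,\qquad a\in\N^{[1]},\quad\phi\in\FN1 .
\]
The pair $(a,\phi)$ is unique, and $\g$ is a coboundary if and only if $a=0$.
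\end{theorem}

For the vector fields we need two more modules. Put
\[
\mathcal Q_\N:=\{W\in\FN2/2\FN2\mid W'=0\text{ in every chart}\}.
\]
By \eqref{E:frob}, $\mathcal Q_\A$ is the invertible $\B$-module spanned by the
squares of differentials.

By Lemma~\ref{L:div}, every alternating form $\psi\colon\B\times\B\to k$ gives a
cocycle $\psi(\dv e,\dv f)$. Let $\Psi_\N$ be the module of these cocycles with
coefficients in $\N$, and let $\Psi_{loc}$ be the module of local ones. Let
$\Psi^0_\N\subset\Psi_\N$ consist of those of the form $\g_T$. This means that
$2T=0$, and $V=0$ in every chart.

\begin{theorem}\label{T:vector}
(a) The cocycles of $\La$ with coefficients in $\N$ are exactly the sums
$\g_T+\psi$, with $T$ a Virasoro operator and $\psi\in\Psi_\N$.

\noindent(b) Let $\mathcal V_\N\subset\Ho^2(\La,k)$ consist of the classes of the
$\g_T$. There are exact sequences
\begin{gather}
0\to\mathcal Q_\N\to\mathcal V_\N\xrightarrow{\ a\ }\N^{[3]}\to0,\label{E:seq1}\\
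0\to\mathcal V_\N\to\Ho^2_\N(\La,k)\to\Psi_\N/\Psi^0_\N\to0.\label{E:seq2}
\end{gather}

\noindent(c) If $2$ is not a zero divisor in $k$, then
$\Ho^2_\N(\La,k)\cong\N^{[3]}\oplus\mathcal Q_\N$. If $2$ is invertible, then
$\Ho^2_\N(\La,k)\cong\N^{[3]}$.
\end{theorem}

\begin{theorem}\label{T:diffop}
(a) $\Ho^2_\N(\Do,k)\cong\N^{[2]}\oplus\N^{[1]}\oplus\Ho^2_\N(\La,k)$.

\noindent(b) For $\N=\A$, the cocycles in Theorems~\ref{T:function}
and~\ref{T:mix} and the cocycles $\g_T$ are local. Hence \eqref{E:new} holds, and
there is an exact sequence
\[
0\to\mathcal V_\A\to\Ho^2_{loc}(\La,k)\to\Psi_{loc}/\Psi^0_\A\to0 .
\]
The same holds for cocycles bounded from above, with $\Ah$ in place of $\A$ and
with the bounded elements of $\Psi_{\Ah}$ in place of $\Psi_{loc}$.

\noindent(c) If $2$ is not a zero divisor, every cocycle of $\La$ or $\Do$ with
coefficients in $\A$ is local. If $2$ is a zero divisor, then
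$\Psi_{loc}\neq\Psi^0_\A$.
\end{theorem}

\begin{corollary}\label{C:range}
If $k$ is torsion-free as an abelian group and $2$ is invertible in $k$, then the
three separating classes are a basis of $\Ho^2_{loc}(\Do,k)$. For every other
ring, $\Ho^2_{loc}(\Do,k)$ is not a finitely generated $k$-module.
\end{corollary}

\begin{remark}
Let $k$ be a field of characteristic $p$. For a power $q$ of $p$, let $\A^{(q)}$
be the $k$-span of the $q$-th powers. In a chart, $1,z,\dots,z^{q-1}$ is a basis
of $R$ over the corresponding subring. It follows that $\A^{[r]}=\A^{(q)}$, where
$q$ is the least power of $p$ exceeding $r$. So the three leading coefficients
range over the following rings.
\[
\begin{array}{c|ccc}
&\text{functions}&\text{mixing}&\text{vector fields}\\ \hline
p\ge5&\A^{(p)}&\A^{(p)}&\A^{(p)}\\
p=3&\A^{(3)}&\A^{(3)}&\A^{(9)}\\
p=2&\A^{(4)}&\A^{(2)}&\A^{(4)}
\end{array}
\]
For $p=2$ there are in addition $\mathcal Q_\A$ and $\Psi_{loc}/\Psi_\A^0$. For
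the Witt algebra over $\Z$ one gets
$\Ho^2_{loc}\cong\Z\oplus(\Z/2)[z^2,z^{-2}]$.
\end{remark}

\section{The proofs}\label{S:proofs}

\subsection{Derivations are differential operators on commutators}

\begin{proposition}\label{P:normal}
Let $\la\in\{1,2\}$, and let $T\colon\La\to\FN\la$ be a derivation. In every chart
there is an operator $T_z$ of the form \eqref{E:normal} which agrees with $T$ on
$[\La,\La]$. If $\la=1$, it agrees with $T$ on $\La$.
\end{proposition}
\begin{proof}
\emph{Step 1: $B(e,f):=T[e,f]$ is bidifferential.}
The ring $\A\otimes\A\otimes\A$ acts on bilinear maps $\La\times\La\to\FN\la$
through the two arguments and the value. Let $J_{ij}$ be the ideal of the
diagonal in the factors $i$ and $j$. The expression $e(u)f$ in \eqref{E:rankone}
is $\A$-bilinear in $e$ and $f$, so $J_{12}^2B=0$.

By \eqref{E:first}, the map $e\cdot Tf$ is killed by $J_{13}^2$, and $f\cdot Te$
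is killed by $J_{23}^2$. Their difference is $B$, so $J_{13}^2J_{23}^2B=0$. From
$J_{13}\subset J_{12}+J_{23}$ we get $J_{13}^3\subset J_{12}^2+J_{23}^2$. Hence
$J_{13}^5B=0$, and likewise $J_{23}^5B=0$. Let $B_s$ be the extension of $B$ to
the chart.

\emph{Step 2: extension of $T$.}
Put $\La^\flat=\La+[\La_s,\La_s]$. By Lemma~\ref{L:div}, this Lie algebra contains
$k[z]\p$, since $\dv z^j\in\B$. The same lemma gives
$\La\cap[\La_s,\La_s]=[\La,\La]$. Define
\[
\widetilde T\Bigl(u+\sum[e_j,f_j]\Bigr)=Tu+\sum B_s(e_j,f_j),
\qquad u\in\La,\quad e_j,f_j\in\La_s .
\]
To see that this is well defined, it suffices to show that $\sum[e_j,f_j]=0$
implies $\sum B_s(e_j,f_j)=0$. By \eqref{E:rankone} we have
$\sum[s^ne_j,s^nf_j]=0$. For large $n$ these fields are global, so
$\sum B_s(s^ne_j,s^nf_j)=0$. Now apply Lemma~\ref{L:cont}.

The map $\widetilde T$ is a derivation. Indeed, consider the identity
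$B_s(u,v)=u\cdot\widetilde Tv-v\cdot\widetilde Tu$. It holds for $u,v\in\La$. For
fixed $u\in\La$ and $v=[e,f]$, it is a bidifferential identity in $e,f$. If $u$
and $v$ are both brackets, it is a polydifferential identity in four arguments.
In both cases it holds for global fields, hence on $\La_s$.

\emph{Step 3: the operator $T_z$.}
Let $T_z$ be the operator of order $\le3$ which agrees with $\widetilde T$ on
$1,z,z^2,z^3$. It satisfies condition (ii) of Lemma~\ref{L:der}, so it is a
derivation of the form \eqref{E:normal}. Then $S=\widetilde T-T_z$ is a derivation
on $\La^\flat$ which vanishes on $1,z,z^2,z^3$.

An element $\nu\in\N_s$ is killed by $\La_s$ if and only if $\nu'=0$ and
$\la\nu=0$. We call such elements invariant. We show by induction that $S(z^n)$
is invariant, and that it is zero for even $n$.

For even $n\ge4$ we have $z^n=[z^{n/2},z^{n/2+1}]$, so $S(z^n)=0$. For odd
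$n\ge5$, apply $S$ to
\[
[1,z^n]=nz^{n-1},\qquad [z^{(n-1)/2},z^{(n+3)/2}]=2z^n,\qquad
[z,z^n]=(n-1)z^n .
\]
These give in turn $S(z^n)'=0$, $2S(z^n)=0$ and $\la S(z^n)=0$. This completes
the induction.

Consequently the bidifferential operator
$S[e,f]=B_s(e,f)-T_z[e,f]$ vanishes on powers of $z$, so it is zero. For
$e\in\La$, applying $S$ to $[1,e]$ and $[z,e]$ now shows that $Se$ is invariant.
For $\la=1$ this means $Se=0$.
\end{proof}

\subsection{Cocycles for the function algebra}
\begin{proof}[Proof of Theorem~\ref{T:function}]
Write $\g(f,h)=\pair{Tf}h$ with $T\colon\A\to\FN1$. As $\g$ is alternating,
multiplicativity is equivalent to $T(fh)=f\,Th+h\,Tf$. This holds if and only if
$Tf=a\,df$ for some $a\in\N$, which is then unique.

Suppose that $\g$ is $\La$-invariant, that is, $T(e(f))=e\cdot Tf$. For
$\xi,e\in\La$, the field $\xi(h)e$ applied to $f$ equals the field $\xi(f)e$
applied to $h$. In weight one we have $(ue)\cdot\nu=e\cdot(u\nu)$. Hence
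$\xi(h)Tf-\xi(f)Th$ is killed by every $e\in\La$. By \eqref{E:first} and
Lemma~\ref{L:cover} it is zero. Therefore $Tf=\sum\xi_\alpha(f)\,Tz_\alpha$, and
$\g$ is multiplicative.

If $\g_a^{(f)}$ is alternating, then
$\pair a{df}=\g_a^{(f)}(f,1)=-\g_a^{(f)}(1,f)=0$. So $a'=0$. Then $\p_2a=0$, by
\eqref{E:bee} and Lemma~\ref{L:test}(a).

Conversely, let $a\in\N^{[2]}$. Then $\g_a^{(f)}$ is alternating, by
\eqref{E:bee} and Lemma~\ref{L:altglobal}. It is $\La$-invariant because $a'=0$.
\end{proof}

\subsection{Mixing cocycles}
\begin{proof}[Proof of Theorem~\ref{T:mix}]
By Proposition~\ref{P:normal}, the derivation $T\colon\La\to\FN1$ is a
differential operator. Its local form is $e\mapsto a\,\p_2e+(We)'$, and its
leading coefficient $a$ lies in $\N^{[1]}$. The derivation $T-aT^{(1)}$ has order
$\le1$. Its leading coefficient is some $\phi\in\FN1$, and by \eqref{E:normal} it
equals $e\mapsto e\cdot\phi$. This gives existence and uniqueness.

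Conversely, all these forms are mixing cocycles. They have coefficients in $\N$,
where for $\g(\cdot,f)$ one uses Lemma~\ref{L:dual}. Finally, the mixing
coboundaries are given by $e\mapsto e\cdot\phi$ with $\phi\in\Hom_k(\A,k)$. By
uniqueness for $\N=\Ag$, they have $a=0$.
\end{proof}

\subsection{Cocycles for the vector field algebra}
Let $\E$ be the sheaf of Virasoro operators which vanish on commutators. Let
$\E_0$ be the sheaf of Virasoro operators of order zero.

\begin{lemma}\label{L:patch}
For a finite cover by charts, the first \v Cech cohomology groups of $\E$ and
$\E_0$ vanish.
\end{lemma}
\begin{proof}
Both are subsheaves of the quasi-coherent sheaf of operators of order $\le3$
which are killed by $2$. In a chart they are cut out by \eqref{E:vir}, together
with $V=0$ for $\E$, and $a=W=0$ for $\E_0$. Modulo $2$, the operators
$\p_1,\dots,\p_4$ commute with eighth powers. So these equations are linear over
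the $k$-span $\B_8\subset\A/2\A$ of the eighth powers. Thus $\E$ and $\E_0$ are
quasi-coherent on the affine scheme $\operatorname{Spec}\B_8$. This scheme is
covered by the principal open sets of the $s_\alpha^8$.
\end{proof}

By Lemma~\ref{L:div} we can fix $h\in\La$ with $\dv h=1$.

\begin{lemma}\label{L:cob}
A coboundary of $\La$ with coefficients in $\N$ has the form
$\pair{e\cdot\phi}f$ with $\phi\in\FN2$.
\end{lemma}
\begin{proof}
For $\N=\Ag$ this is clear. Otherwise, let $\phi\in\Hom_k(\La,k)$ satisfy
$\La\cdot\phi\subset\FN2$. By \eqref{E:first} and Lemma~\ref{L:cover} we have
$2\phi\in\FN2$. The Laurent expansions of $2\phi$ vanish modulo $2$. Hence
$2\phi\in2\FN2$, where for $\N=\A$ we use injectivity of expansion over $k/2k$.
After subtracting an element of $\FN2$, we may assume $2\phi=0$.

For $u\in[\La,\La]$ we have $[h,u]=hu'-h'u\equiv u$ modulo $2\La$. So $\phi$
agrees on $[\La,\La]$ with $-h\cdot\phi\in\FN2$. The two forms have the same
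coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vector}]
(a) Let $\g$ be a cocycle with coefficients in $\N$. In a chart, let $T_z$ be the
operator given by Proposition~\ref{P:normal}. The bidifferential operator $B$ is
determined by finitely many coefficients. Hence
$\g([e_1,e_2],f)=\pair{T_z[e_1,e_2]}f$ for small $e_1,e_2,f$, with one bound for
all arguments. We have $2e_1e_2=[e_1,ze_2]-[ze_1,e_2]$ and $e^2=[e,ze]$. As $\g$
is alternating, $T_z$ satisfies the hypotheses of Lemma~\ref{L:alt}(c).

So each chart carries a Virasoro operator $T_\alpha$ which agrees with the
derivation of $\g$ on $[\La,\La]$. By Lemma~\ref{L:cont}, the differences
$T_\alpha-T_\beta$ lie in $\E$. By Lemma~\ref{L:patch}, we can correct the
$T_\alpha$ by sections of $\E$ so that they glue to a Virasoro operator $T$. Then
$\g-\g_T$ vanishes on $[\La,\La]\times\La$, so it lies in $\Psi_\N$. The converse
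was shown in Sections~\ref{S:coc} and~\ref{S:res}.

(b) By Lemma~\ref{L:cob}, $\mathcal V_\N$ is the module of Virasoro operators
modulo the operators $e\mapsto e\cdot\phi$ with $\phi\in\FN2$. The same lemma
shows that an element of $\Psi_\N$ whose class is in $\mathcal V_\N$ lies in
$\Psi_\N^0$. With (a), this gives \eqref{E:seq2}.

For \eqref{E:seq1} we use the following observation. Suppose that an operator in
a chart satisfies all of \eqref{E:vir} except possibly the last equation. By
Lemma~\ref{L:alt}(a), it becomes a Virasoro operator when $V$ is replaced by
$V+z\rho$.

Let $a\in\N^{[3]}$, and apply the observation to $aT^{(2)}$ in each chart. The
results differ by sections of $\E_0$, so they can be corrected and glued. Hence
the leading coefficient maps $\mathcal V_\N$ onto $\N^{[3]}$.

The kernel is represented by Virasoro operators of order $\le1$. Such an operator
has a leading coefficient $W\in\FN2$, and $W$ modulo $2$ lies in $\mathcal Q_\N$.
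Every element of $\mathcal Q_\N$ occurs. Indeed, lift it to $W\in\FN2$, choose $V$
with $W'=2V$ in each chart, apply the observation, and glue using $\E_0$.

Coboundaries have $W=2\phi$. Conversely, if $W=2\phi$, subtract
$e\mapsto e\cdot\phi$. What remains has order zero, so it is an element
$V\in\FN3$ with $2V=0$ and $V'=0$. The element $hV\in\FN2$ satisfies $2hV=0$ and
$(hV)'=V$. So the remaining operator is $e\mapsto e\cdot(hV)$, which gives a
coboundary. This proves \eqref{E:seq1}.

(c) If $2$ is not a zero divisor, then $\Psi_\N=0$ because $2\B=0$. Also there
are no nonzero $2$-constants, so $a\mapsto aT^{(2)}$ splits \eqref{E:seq1}. If
$2$ is invertible, then $\mathcal Q_\N=0$.
\end{proof}

\subsection{Locality}
\begin{proof}[Proof of Theorem~\ref{T:diffop}]
Part (a) follows from the decomposition of cocycles of $\Do$ and the three
previous theorems.

For (b), a differential operator with coefficients regular on $X$ lowers the
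orders along $I$ and $O$ by a bounded amount. Computing $\oint$ by residues at
$I$ gives the condition for $F^+$. Computing it at $O$ gives the condition for
$F^-$. For coefficients in $\Ah$, the first computation still applies. In
particular, $\g_T+\psi$ is local (or bounded) if and only if $\psi$ is. This
proves (b), and also the first claim of (c), since then $\Psi_\A=0$.

Now let $c\ne0$ in $k$ satisfy $2c=0$. For $\omega\in\F1$ put
$\ell_\omega(e)=\oint\omega^2e$. Then
$\ell_\omega([e,f])=2\oint\omega(e)\,d(\omega(f))$. So
$c\,\ell_\omega\wedge\ell_\eta\in\Psi_{loc}$ for all $\omega,\eta\in\F1$.

Choose $\omega$ and $\eta$ close to $z^{-1}dz$ and $z^{-2}dz$ at $P_1$, and close
to $0$ at the other in-points. Evaluation on fields close to $z\p$ and $z^3\p$
shows that this cocycle is nonzero. It vanishes when one argument lies in $F_n^+$
with $n$ large. If it were $\g_T$, then by continuity $T(z^m)=0$ in $\Ah$ for
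large $m$. But $z^{-m}T(z^m)$ is a combination of the $\binom mi$ with $i\le3$.
This forces $T=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:range}]
Suppose that $k$ is torsion-free. A function with $a'=0$ has constant expansion
at $P_1$, so $\A^{[r]}=k$. Thus $\Ho^2_{loc}(\Do,k)\cong k^3\oplus\mathcal Q_\A$.
If $2$ is invertible, then $\mathcal Q_\A=0$. If not, $\mathcal Q_\A$ contains
elements of unbounded pole order, so it is not finitely generated.

If $k$ has torsion, choose a prime $p$ and $c\neq0$ with $pc=0$. The direct
summand $\A^{[1]}$ contains $cf^p$ for all $f\in\A$. So it too contains elements
of unbounded pole order.
\end{proof}

\section{An application: differential operators of arbitrary degree}\label{S:all}

For $\la\in\Z$, let $\D_\la$ be the Lie algebra of all differential operators on
$\F\la$. In a chart it consists of the finite sums $\sum f_n\p_n$. It contains
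$\Do$, acting by multiplication and Lie derivative. The operators of order
$\le m$ are the sections of a vector bundle on $M$. We call a cocycle of $\D_\la$
local if its restriction to these operators is local for every $m$.

The cocycle in the next theorem is that of Kac and Peterson \cite{KP}. We
describe it by kernels with a pole on the diagonal, following Beilinson and
Schechtman \cite{BS}. Over $\C$, uniqueness in the classical case is due to Li
\cite{Li}, and the coefficients below are those found in \cite{Sloc} for the
wedge representations.

\begin{theorem}\label{T:all}
For every commutative ring $k$, the module $\Ho^2_{loc}(\D_\la,k)$ is free of rank
one. It has a generator $\g_\la$ whose restriction to $\Do$ has leading
coefficients
\[
1,\qquad 2\la-1,\qquad -(6\la^2-6\la+1)
\]
in its function, mixing and vector field parts. Hence only the constant multiples
of this class of $\Do$ extend to local classes of $\D_\la$.
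\end{theorem}
\begin{proof}
Let $\mathcal J$ be the completion of $\F\la\otimes_k\F{1-\la}$ along the diagonal
$\Delta$ of $X\times X$. We denote the two variables by $x$ and $y$. Operators of
order $\le m$ are dual to $m$-jets. So, by Lemma~\ref{L:dual}, each row of a local
cocycle has the form
\[
v\mapsto\pair\Phi v:=\oint(v_x\Phi)|_\Delta
\]
for a unique $\Phi\in\mathcal J$. Integration by parts shows that the coadjoint
action is $u\cdot\Phi=(u_x-u_y^*)\Phi$. Here $u^*$ is the adjoint operator, given
in charts by $(f\p_m)^*=(-1)^m\p_m\circ f$.

In a chart, $\mathcal J$ maps to $R[[y-x]]$, and the action extends to
$R((y-x))$. The function $z$ acts as multiplication by $x-y$. For $a\in R$ one
computes
\begin{equation}\label{E:kernel}
(f\p_m)\cdot\frac{a(x)}{x-y}
=(-1)^m a(x)\,\p_{m,y}\frac{f(y)-f(x)}{y-x}
-f(x)\sum_{i=1}^m\frac{(\p_ia)(x)}{(y-x)^{m+1-i}} .
\end{equation}

\emph{Existence.}
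As $X\times X$ is affine, the bundle $\K^\la\boxtimes\K^{1-\la}(\Delta)$ has a
section $\Phi_0$ with polar part $1/(x-y)$ in every chart. By \eqref{E:kernel},
$u\mapsto u\cdot\Phi_0$ is a derivation with values in $\mathcal J$. Put
$\g_\la(u,v)=\pair{u\cdot\Phi_0}v$. In a chart, $\g_\la$ differs by the coboundary
of the regular part of $\Phi_0$ from the form
\begin{equation}\label{E:KP}
(f\p_m,h\p_n)\mapsto(-1)^m\oint h\,\p_{m+n+1}f\,dz .
\end{equation}
This form is antisymmetric, and it vanishes on the pairs $(z^j\p_m,z^j\p_m)$. So
it is alternating, and $\g_\la$ is a cocycle. On operators of bounded order,
$\g_\la$ is the integral of a bidifferential operator regular on $X$. Hence it is
local.

Substituting $f$ and $e\p+\la e'$ into \eqref{E:KP} gives the stated leading
coefficients. On the abelian subalgebra $\A$ we have $\g_\la=\g_1^{(f)}$. So
$c\g_\la$ is a coboundary only for $c=0$.

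\emph{Uniqueness.}
Let $T\colon\D_\la\to\mathcal J$ be the derivation of a local cocycle $\g$. In a
chart put $\Phi=T(z)/(x-y)$. The derivation $u\mapsto Tu-u\cdot\Phi$ vanishes on
$z$. So it intertwines $\ad z$ with multiplication by $x-y$. The first map is
locally nilpotent and the second is injective. Hence $Tu=u\cdot\Phi$ for all $u$.
This property determines $\Phi$, so the elements $\Phi$ of different charts agree
on overlaps.

Write the polar part of $\Phi$ as $a(x)/(x-y)$. The operator $s^n\p_m$ is global
for large $n$, and its image under $T$ has no pole. By \eqref{E:kernel},
$\p_ia=0$ for all $i\ge1$. So $a$ has constant expansion at $P_1$, and $a\in k$.
The elements $\Phi-a\Phi_0$ are regular. They glue modulo each power of the ideal
of $\Delta$, hence to an element of $\mathcal J$. Therefore $\g-a\g_\la$ is a
coboundary.
\end{proof}

\section{An application: singular curves}\label{S:sing}

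Let $k$ be an algebraically closed field of characteristic zero. Let $M$ now be a
reduced projective curve with $r$ irreducible components and arbitrary
singularities. Let $I$ and $O$ be disjoint finite sets of smooth points, each
meeting every component. Put $X=M\setminus(I\cup O)$, $\A=\mathcal O(X)$,
$\La=\operatorname{Der}_k\A$ and $\Do=\A\rtimes\La$. The filtrations and the notion
of locality are defined as before.

\begin{theorem}
We have
\[
\dim\Ho^2_{loc,*}(\A,k)=\dim\Ho^2_{loc}(\La,k)=r,\qquad
\dim\Ho^2_{loc}(\Do,k)=3r .
\]
Bases are given by the separating cocycles of the components of the
normalization.
\end{theorem}
\begin{proof}
By Seidenberg's theorem \cite{Se}, derivations of $\A$ extend to the
normalization $\widetilde X$. So the separating cocycles of its components
restrict to local cocycles.

Both $\A$ and $\La$ contain all sections on $\widetilde X$ which vanish on a
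suitable divisor over the singular points. These sections are dense in the
completion along $I$. Apply Lemma~\ref{L:dual} on the normalization. It shows
that every row of a local cocycle is given by $\oint$ against a rational form. So
we take for $\N$ the product of the function fields of the components.

The proof of Theorem~\ref{T:function} shows that a multiplicative or invariant
local cocycle of $\A$ is $\g_a^{(f)}$ with $a$ rational and $da=0$. Thus
$a\in k^r$.

Now let $T$ be a derivation from $\La$ to rational forms of weight $\la=1$ or
$2$. Choose a non-zero-divisor $s\in\A$ such that $X_s$ is smooth and has an
\'etale coordinate $z\in\A$. Then $\La\subset\La_s=[\La_s,\La_s]$, and
Lemma~\ref{L:cont} holds for $\A_s$. Step~1 of Proposition~\ref{P:normal} applies
unchanged. As in Step~2, the rule $[e,f]\mapsto B_s(e,f)$ defines a derivation on
$\La_s$. By Step~3 it is an operator $T_z$ of the form \eqref{E:normal}.

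The derivation $T-T_z$ of $\La$ vanishes on $[\La,\La]$. So its values are killed
by $[\La,\La]$. By \eqref{E:rankone}, this subalgebra contains all small vector
fields. Hence the values are invariant, and so they are zero. We conclude that
\[
Te=a\,\p_{\la+1}e+e\cdot\phi,\qquad a\in k^r,
\]
where $\phi=W/\la$ is rational.

If $a=0$, the cocycle is the coboundary of the linear form $-\oint\phi\,(\cdot)$.
Conversely, a coboundary is an operator of order $\le1$ by \eqref{E:first}, so it
has $a=0$. The cocycles from the normalization realize every $a\in k^r$. Thus
each of the three types contributes exactly $r$ dimensions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKP} E.~Arbarello, C.~De Concini, V.~G.~Kac, C.~Procesi,
\emph{Moduli spaces of curves and representation theory},
Comm. Math. Phys. \textbf{117} (1988), 1--36.

\bibitem{BS} A.~A.~Beilinson, V.~V.~Schechtman,
\emph{Determinant bundles and Virasoro algebras},
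Comm. Math. Phys. \textbf{118} (1988), 651--701.

\bibitem{Bl} R.~E.~Block, \emph{On the extensions of Lie algebras},
Canad. J. Math. \textbf{20} (1968), 1439--1450.

\bibitem{Co} B.~Conrad, \emph{Grothendieck duality and base change},
Lecture Notes in Math. 1750, Springer, 2000.

\bibitem{Fu} D.~B.~Fuks, \emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, 1986.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{HK} B.~Hennion, M.~Kapranov,
\emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras},
J. Amer. Math. Soc. \textbf{36} (2023), 311--396.

\bibitem{JW} B.~Janssens, C.~Wockel,
\emph{Universal central extensions of gauge algebras and groups},
J. Reine Angew. Math. \textbf{682} (2013), 129--139.

\bibitem{KP} V.~G.~Kac, D.~H.~Peterson,
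\emph{Spin and wedge representations of infinite-dimensional Lie algebras and
groups}, Proc. Nat. Acad. Sci. USA \textbf{78} (1981), 3308--3312.

\bibitem{KL} C.~Kassel, J.-L.~Loday,
\emph{Extensions centrales d'alg\`ebres de Lie},
Ann. Inst. Fourier \textbf{32} (1982), no.~4, 119--142.

\bibitem{KN} I.~M.~Krichever, S.~P.~Novikov,
\emph{Algebras of Virasoro type, Riemann surfaces and structures of the theory of
solitons}, Funct. Anal. Appl. \textbf{21} (1987), 126--142.

\bibitem{Li} W.-L.~Li, \emph{2-cocycles on the algebra of differential operators},
J. Algebra \textbf{122} (1989), 64--80.

\bibitem{Os} D.~V.~Osipov,
\emph{Local analog of the Deligne--Riemann--Roch isomorphism for line bundles in
relative dimension 1}, arXiv:2308.06049.

\bibitem{Sloc} M.~Schlichenmaier,
\emph{Local cocycles and central extensions for multi-point algebras of
Krichever--Novikov type}, J. Reine Angew. Math. \textbf{559} (2003), 53--94;
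arXiv:math/0112116.

\bibitem{Sbook} M.~Schlichenmaier,
\emph{Krichever--Novikov type algebras. Theory and applications},
De Gruyter, 2014.

\bibitem{SN} M.~Schlichenmaier,
\emph{$N$-point Virasoro algebras are multi-point Krichever--Novikov type
algebras}, arXiv:1505.00736.

\bibitem{Se} A.~Seidenberg, \emph{Derivations and integral closure},
Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{Sk} S.~Skryabin,
\emph{Degree one cohomology for the Lie algebras of derivations},
Lobachevskii J. Math. \textbf{14} (2004), 69--107.

\end{thebibliography}
\end{document}
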